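\documentclass[prl,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Weak-coupling solution of the nearly parallel vortex filament gas beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bundle of nearly parallel vortex filaments is a gas of elastic lines that repel logarithmically. Existing solutions of its statistical mechanics are mean-field theories. In this letter I keep every pair interaction, fix the temperature, and allow arbitrarily many filaments. I prove explicit formulas for the free energy and the structure factor at small coupling $\Gamma$, to all orders in the elasticity. The free energy per filament, in units of the temperature, is found through order $\Gamma$ with error $O(\Gamma^{3/2}\log^2\Gamma)$. Elasticity first enters at order $\Gamma$, through a correlation term that is not analytic at the point vortex limit. I also show that a transition temperature proposed from mean-field theory conflicts with an exact scaling of the gas.
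\end{abstract}

\maketitle

Nearly parallel vortex filaments model columns of vorticity in rotating fluids and magnetized plasmas. Each filament resists bending and repels the others logarithmically in every horizontal plane \cite{KMD}. Lions and Majda \cite{LM} derived a self-consistent equation for $N$ filaments whose coupling is of order $1/N$. Andersen and Lim \cite{AL}, and then Andersen \cite{A}, obtained closed formulas by replacing the interaction with a central potential, and Ref.~\cite{A} proposed a transition of infinite order at a temperature $T_c$. In this letter I make no such replacement. I compute the free energy and pair correlations of the interacting gas at small fixed coupling, with errors per filament that are uniform in large $N$.

The closest rigorous results concern point vortices. At coupling of order $1/N$, the correction to their mean-field free energy is a Fredholm determinant \cite{WZ,DGR}. At fixed coupling there is an expansion whose order-$N$ coefficient is characterized variationally \cite{AS}. Boursier and Lebl\'e \cite{BL} recently proved exponential clustering in a fluid phase, together with the Debye--H\"uckel form of the pair correlation at weak coupling. The rigid case of Eq.~(\ref{sf}) below is thus essentially theirs. Elastic filaments are equivalent to a quantum plasma with Boltzmann statistics, where exponential clustering is expected to fail \cite{AM}. For charge-symmetric quantum plasmas, Fontaine \cite{F}, following Kennedy \cite{K}, justified Debye--H\"uckel theory in a limit that is also classical, which here would remove the elasticity. Ring sums are also known to give the ground state energy of dense three-dimensional jellium \cite{LS,GMB}. The formulas below are the planar form of the formal ring sum of Montroll and Ward \cite{MW}. What is new, to my knowledge, is the proof that they describe elastic filaments as $N\to\infty$ at fixed temperature.

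The energy of Ref.~\cite{A}, for continuous filaments $z_i$ of period $1$, is
\begin{equation}
H=\int_0^1\dd t\,\Big\{\sum_{i=1}^N\Big(\frac\alpha2|z_i'|^2+\frac p2|z_i|^2\Big)-\frac12\sum_{i<j}\log|z_i-z_j|\Big\},
\end{equation}
where $1/\alpha$ is the elasticity and $p$ is conjugate to the angular momentum. At temperature $T=1/\beta$ put
\[
X_i=\sqrt{2\beta p}\,z_i,\qquad \Gamma=\beta/2,\qquad \omega=\sqrt{2p/\alpha}.
\]
The bending term turns each filament into a loop $X(t)=x+\omega B(t)$, where $B$ is a standard planar Brownian bridge with law $W$ \cite{LM}. Point vortices are the case $\omega=0$. Write $\dd X=\dd x\,W(\dd B)$ and $g(x)=-\log|x|$. Up to explicit powers of $\alpha\beta$ and $\beta p$, the canonical partition function is
\begin{equation}
Z_N=\frac1{N!}\int\prod_i\dd X_i\,\exp\Big[-\int_0^1\dd t\,\Big\{\sum_i\frac{|X_i|^2}4+\Gamma\sum_{i<j}g(X_i-X_j)\Big\}\Big].
\label{Z}
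\end{equation}
Angle brackets will denote the corresponding Gibbs average.

Let $b$ equal $n=1/(2\pi\Gamma)$ on the disc $|x|\le R=\sqrt{2\Gamma N}$ and vanish outside, so that $\int b=N$. The density fluctuation at height $t$ is $\rho_t=\sum_i\delta_{X_i(t)}-b$. With $\gamma$ Euler's constant and $m\in\mathbb Z$, define
\begin{align}
\Pi_m(k)&=\int_0^1\dd t\,\cos(2\pi mt)\,e^{-\omega^2k^2t(1-t)/2},\qquad
S(k)=\sum_m\frac{k^2\,\Pi_m(k)}{k^2+\Pi_m(k)},\\
\Psi(\omega)&=\frac{\gamma-\log2}2+\frac12\int_0^\infty\dd k\,\Big[\frac{1_{k>1}}k-k\sum_m\log\Big(1+\frac{\Pi_m(k)}{k^2}\Big)\Big].
\end{align}

\begin{theorem}
Fix $\omega_0>0$ and a smooth radial function $f$ of compact support. There are $\Gamma_0,C>0$ such that, for $0\le\omega\le\omega_0$, $0<\Gamma\le\Gamma_0$, $N\ge\Gamma^{-4}$ and $\ell=\log(1/\Gamma)$,
\begin{equation}
\Big|\frac{\log Z_N}N-\frac{\Gamma N}4\Big(\log(2\Gamma N)-\frac32\Big)-1-\log(2\pi\Gamma)-\Gamma\Psi(\omega)\Big|\le C\Gamma^{3/2}\ell^2,
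\label{fe}
\end{equation}
\begin{equation}
\Big|\frac1N\Big\langle\int_0^1\dd t\iint f(x-y)\rho_t(\dd x)\rho_t(\dd y)\Big\rangle-\int\frac{\dd^2k}{(2\pi)^2}\hat f(k)S(k)\Big|\le C\Gamma^{1/4}\ell^{3/2}.
\label{sf}
\end{equation}
\end{theorem}

The proof divides the disc into squares much larger than the screening length, which is $1$ in these units. The energy of each square is nearly Gaussian, and Dirichlet and Neumann conditions give matching bounds. Smearing of charges \cite{O}, division into neutral cells \cite{LN} and the sine-Gordon transformation \cite{BM} are standard tools. Below, constants depend only on $\omega_0$ and $f$, and $\Gamma$ is small. Put $\mathcal R=N\Gamma^{3/2}\ell^2$. Since $N\ge\Gamma^{-4}$, edge terms of size $\sqrt{N/\Gamma}\log N$ are $O(\mathcal R)$.

To begin, separate the mean field. Define
\[
\zeta(x)=\frac{|x|^2}4+\Gamma\,g*b(x)+\Gamma N\Big(\log R-\frac12\Big).
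\]
This vanishes on the disc and equals $(|x|^2-R^2)/4-(R^2/2)\log(|x|/R)$ outside. Hence
\[
\tfrac14(|x|-R)_+^2\le\zeta(x)\le\tfrac12(|x|-R)_+^2 .
\]
Let $D(h)=\iint g(x-y)h(x)h(y)$. Then $D(b)=N^2(\frac14-\log R)$, and the braces in (\ref{Z}) equal $E_0+\sum_i\zeta(X_i)+\Gamma J_t[g]$, where
\[
E_0=\Gamma N^2\Big(\frac38-\frac14\log(2\Gamma N)\Big),\qquad
J_t[g]=\sum_{i<j}g(X_i-X_j)-\sum_ig*b(X_i)+\frac12\iint g\,b\,b .
\]

Let $\theta$ be a fixed smooth radial probability density on the unit disc, rescaled to radius $\eta=\Gamma$. Put $g_\eta=g*\theta*\theta$ and $v=g-g_\eta$. By Newton's theorem, $v\ge0$ and $\int v=O(\eta^2)$. With $\Phi_t=\theta*\rho_t$ we have $J_t[g_\eta]=\frac12D(\Phi_t)-\frac12Ng_\eta(0)$. The remaining energy $V=\int\dd t\,\{\sum_i\zeta(X_i)+\Gamma J_t[v]\}$ satisfies
\begin{equation}
V=\int_0^1\dd t\,\Big\{\sum_i\zeta(X_i)+\Gamma\sum_{i<j}v(X_i-X_j)\Big\}+O(N\Gamma^2).
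\label{V}
\end{equation}
Neutral charges depending on $t$ carry the Hilbert norm $\|h\|^2=\Gamma\int_0^1D(h_t)\,\dd t$, and
\begin{equation}
\Gamma D(h_t)=\frac1n\sup_u\Big\{2\int h_tu-\int|\nabla u|^2\Big\}.
\label{dual}
\end{equation}

To obtain (\ref{sf}) at the same time, add a source. Let $a=-\nabla^2f/2\pi$, so that $g*a=f$. For $|\lambda|\int|a|\le\frac12$ put $\theta_\lambda=\theta+\lambda a*\theta$ and $\Phi^\lambda_t=\theta_\lambda*\rho_t$. The profile $\theta_\lambda$ is radial, has unit mass, and is supported in a disc of fixed radius $r_0$. Define
\begin{equation}
Y(\lambda)=\frac1{N!}\int\prod_i\dd X_i\,e^{-V-\|\Phi^\lambda\|^2/2},\qquad\text{so that}\qquad Z_N=e^{-E_0+N\Gamma g_\eta(0)/2}\,Y(0).
\label{Y}
\end{equation}
With $w(k)=\hat\theta_\lambda(k)^2/k^2$, $F(k)=\sum_m\log(1+w\Pi_m)$ and $I(\lambda)=\int_0^\infty kF(k)\,\dd k$, the main task is to show
\begin{equation}
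\log Y(\lambda)=N(1-\log n)-\tfrac12N\Gamma I(\lambda)+O(\mathcal R).
\label{main}
\end{equation}

The partition function of a square is exponentially small in its area, so a Gaussian approximation is useful only if its error is relative. The next lemma provides one. I shall often use the fact that, for positive trace class operators,
\begin{equation}
\log\det(1+A)\le\log\det(1+A+A')\le\log\det(1+A)+\Tr A'.
\label{det}
\end{equation}

\begin{lemma}
There are absolute constants $C$ and $0<c_0\le1/64$ with the following properties. Let $\xi(y)$ take values in a separable real Hilbert space, with $|\xi|^2\le\sigma$. Let $\varphi$ be a standard Gaussian vector and $u=\varphi\cdot\xi$.

(a) If $\mu$ is a measure of mass $|\mu|\le1/(8\sigma^2)$ and $A=\int\xi\otimes\xi\,\dd\mu$, then
\[
\E\, e^{-\int(1-\cos u)\dd\mu}\le C\det(1+A)^{-1/2}.
\]

(b) Let $y_1,\dots,y_M$ be independent with law $\nu$, where $\nu(\xi)=0$ and $4\le M\le c_0/\sigma^2$. Let $U=\sum_i\xi(y_i)$ have covariance $A$. Then
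\[
z=\nu^{\otimes M}(e^{-|U|^2/2})\ge\tfrac12\det(1+A)^{-1/2}.
\]
Under the law $z^{-1}e^{-|U|^2/2}\nu^{\otimes M}$, the mean of $U$ has norm at most $C$, and the law of $(y_1,y_2)$ is at most $C\nu\otimes\nu$.
\end{lemma}

\begin{proof}
By projecting and passing to the limit, we may assume finite dimension. For a standard Gaussian vector $\psi$ I use two known inequalities \cite{L}: $\operatorname{Var}G\le\E|\nabla G|^2$, and $\Pr(G>\E G+s)\le e^{-s^2/2\kappa^2}$ when $G$ is $\kappa$-Lipschitz.

Put $\epsilon=|\mu|\sigma^2$, $q=\int u^2\dd\mu$ and $d=\E e^{-q/2}=\det(1+A)^{-1/2}$. Then $d\ge e^{-\epsilon/2\sigma}$. Let $\hat\E$ be the average with the extra weight $e^{-q/2}/d$, under which $\varphi=(1+A)^{-1/2}\psi$. We have
\[
\frac q2-\int(1-\cos u)\,\dd\mu\le\frac{s_1}{24}+\frac{s_2}2,\qquad s_1=\int\min(u^4,u^2)\,\dd\mu,\quad s_2=\int_{|u|>1}u^2\dd\mu .
\]
In the unweighted law, $\Pr(s_2>1)\le\E s_2\le3(\epsilon/\sigma)e^{-1/4\sigma}\le9\epsilon d^2$, because $\epsilon\le1/8$. The function $\min(u^2,|u|)$ is $2$-Lipschitz and $q\le|\psi|^2$, so $\sqrt{s_1}$ is a $2$-Lipschitz function of $\psi$. Also $\hat\E s_1\le3\epsilon$. Concentration therefore gives $\hat\E e^{s_1/12}\le C$. Apply the Cauchy--Schwarz inequality separately on $\{s_2\le1\}$ and $\{s_2>1\}$. For any $G(\varphi)$ this gives
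\begin{equation}
\E\big[|G|\,e^{-\int(1-\cos u)\dd\mu}\big]\le Cd\,\big[(\hat\E G^2)^{1/2}+(\epsilon\,\E G^2)^{1/2}\big].
\label{core}
\end{equation}
Taking $G=1$ proves (a).

For (b), let $\chi=\nu(e^{iu})$, so that $z=\E\chi^M$. Since $|\chi|^M\le e^{-M(1-|\chi|^2)/2}$, the bound (\ref{core}) holds for $\E[|G||\chi|^M]$. To see this, use the vector $\xi(y)-\xi(y')$ and the measure $\frac M2\nu\otimes\nu$. They give the operator $A$ of (b), $q=M\nu(u^2)$ and $\epsilon\le8c_0$.

Let $s_3=M\nu(u^3)$ and $s_4=M\nu(u^4)$. Then $\hat\E s_4\le3c_0$ and $\hat\E s_3=0$. By Cauchy--Schwarz, $|\nabla_\psi s_3|^2\le9s_4$, so $\hat\E s_3^2\le27c_0$. Where $s_4$ is small, Taylor's formula and $\nu(u^2)^2\le\nu(u^4)$ give
\[
M\log\chi=-q/2-is_3/6+O(s_4).
\]
Thus $\operatorname{Re}\chi^M\ge\frac34e^{-q/2}$ on the set where $|s_3|$ and $s_4$ are below a small absolute constant. Its complement has weighted probability $O(c_0)$. Using (\ref{core}) on the complement, we get $z\ge d\,(\frac34-C\sqrt{c_0})\ge d/2$ for small $c_0$.

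For a unit vector $\mathbf e$, Gaussian integration by parts and (\ref{core}) give
\[
|\nu^{\otimes M}(\mathbf e\cdot U\,e^{-|U|^2/2})|=|\E[\mathbf e\cdot\varphi\,\chi^M]|\le Cd .
\]
Finally, by (a) and (\ref{det}), the density of $(y_1,y_2)$ is at most $\E|\chi|^{M-2}/z\le Ce^{\Tr A/M}\le C$.
\end{proof}

Now choose the squares. Let
\[
\sigma=C_1\Gamma\ell,\qquad M=\lfloor c_0/\sigma^2\rfloor,\qquad L=\sqrt{M/n}\asymp\Gamma^{-1/2}/\ell .
\]
Here $C_1$ is large enough to cover the norm bounds of the form $C\Gamma\log(L/\eta)$ below, for all $1\le L\le1/\Gamma$. Let $Q_1,\dots,Q_K$ be the cells of a square grid of side $L$ that lie in the disc, and let $Q_0$ be the rest of the disc. Put $M_r=n|Q_r|$. Then $M_r=M$ for $r\ge1$, and $M_0=N-KM$ is an integer of size $O(nRL)$. An error $O(L\ell)$ in each square is allowed, because
\begin{equation}
KL\ell\le N\ell/(nL)=O(\mathcal R).
\label{budget}
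\end{equation}
Call a loop \emph{interior} to a square if it stays inside, farther than $r_0$ from the sides. Among loops with base point $x$ in the square, the others have $\dd X$-measure at most $4L(r_0+\omega\E\sup|B|)=O(L)$. They therefore contribute $O(nL\sigma)=O(L\ell)$ to any trace $n\int|\xi|^2\dd X$ with $|\xi|^2\le\sigma$.

The determinant of a square can be evaluated in a trigonometric basis. Let $e_k$ be the normalized sine products (Dirichlet, $\#=\mathrm D$) or the nonconstant normalized cosine products (Neumann, $\#=\mathrm N$) on $Q=[0,L]^2$. Their wave vectors lie in the first quadrant of $(\pi/L)\mathbb Z^2$. Extend them to the plane by the same formulas, so that $\theta_\lambda*e_k=\hat\theta_\lambda(k)e_k$. Define vectors in $l^2\otimes L^2[0,1]$, and their covariance, by
\[
\xi^\#(X)_{k,t}=\frac{\hat\theta_\lambda(k)}{\sqrt n\,|k|}\,e_k(X(t)),\qquad A^\#=n\int_{x\in Q}\xi^\#\otimes\xi^\#\,\dd X .
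\]
Since $|\hat\theta_\lambda|+|\hat\theta_\lambda'|\le C/(1+\eta k)$, we have $|\xi^\#|^2\le C\Gamma\log(L/\eta)\le\sigma$.

Expand $e_k(x+\omega B)$ by the addition formulas. The components of $B$ are independent and symmetric, so the odd terms vanish and
\[
\int_{x\in Q}e_k(X(t))\,e_{k'}(X(s))\,\dd X=\delta_{kk'}\,e^{-\omega^2k^2\tau(1-\tau)/2},\qquad\tau=|t-s|.
\]
The exponential is the kernel of the operator $\Pi(k)$ on $L^2[0,1]$ obtained by averaging the projection onto $t\mapsto e^{ik\omega B_1(t)}$. Its eigenvalues are the $\Pi_m(k)$. Hence
\[
\Pi_m\ge0,\qquad\sum_m\Pi_m=1,\qquad1-\Pi_0\le\omega^2k^2/12,\qquad\Tr|\Pi'(k)|\le C\omega .
\]
It follows that $\log\det(1+A^\#)=\sum_kF(|k|)$.

To replace this sum by an integral, note that $F\le w$ and $F\le\log(1+w)+w(1-\Pi_0)$. These give $F\le C\log(1+k^{-2})$ and $I(\lambda)\le C\ell$. Also
\[
|F'|\le|w'|\min\Big(1,\frac1w+\frac{\omega^2k^2}{12}\Big)+C\omega w\le\frac C{k^2(1+\eta k)^2},
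\]
where I used $w\ge c/k^2$ for $k\le1$. The lattice cells within $3\pi/L$ of the origin contribute $O(\ell)$ to both the sum and the integral. The lattice points on the axes contribute $O(L)$. On the other cells the total error is at most $CL\int_{1/L}^\infty k^{-1}(1+\eta k)^{-2}\dd k=O(L\ell)$. Since $L^2/2\pi=M\Gamma$, both boundary conditions give
\begin{equation}
\log\det(1+A^\#)=M\Gamma I(\lambda)+O(L\ell).
\label{box}
\end{equation}

For the upper bound in (\ref{main}), restrict $u$ in (\ref{dual}) to functions that vanish outside the open squares $Q_1,\dots,Q_K$. This gives $\|\Phi^\lambda\|^2\ge|\sum_i\Xi(X_i)-\Xi_0|^2$. Here $\Xi_0$ is a fixed vector coming from $b$, and $\Xi(X)$ has one block for each square, with entries
\[
\frac1{\sqrt n\,|k|}\int_{Q_r}\theta_\lambda(y-X(t))\,e_{r,k}(y)\,\dd y ,
\]
$e_{r,k}$ being the sine modes of $Q_r$. If $X$ is interior to $Q_r$, then block $r$ is the translate of $\xi^{\mathrm D}(X)$, the other blocks vanish, and $\zeta(X(t))=0$.

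Let $\dd\mu=ne^{-\int\zeta(X(t))\dd t}\dd X$. Jensen's inequality in $t$ gives $|\mu|\le n\int e^{-\zeta}\le N+CnR$. Drop $v\ge0$ from (\ref{V}), and then add the positive terms with every other number of filaments:
\begin{align*}
n^Ne^{-CN\Gamma^2}Y(\lambda)&\le\sum_{j\ge0}\frac1{j!}\int\prod_{i\le j}\dd\mu(X_i)\,e^{-|\sum_{i\le j}\Xi(X_i)-\Xi_0|^2/2}\\
&=\E\exp\Big(-i\varphi\cdot\Xi_0+\int e^{i\varphi\cdot\Xi}\dd\mu\Big)
\le e^{|\mu|}\,\E\,e^{-\int(1-\cos\varphi\cdot\Xi)\dd\mu}.
\end{align*}
The interchanges are justified by first projecting each block onto finitely many dimensions, which only increases the first sum.

Because $1-\cos\ge0$, all loops that are not interior to some square may be discarded from the last integral. The expectation then factors over the squares, each with mass at most $M$. By part (a) of the lemma, (\ref{det}) and (\ref{box}), each factor is at most $\exp[-\frac12M\Gamma I+CL\ell]$. Since $M_0\Gamma I=O(RL\ell)=O(\sqrt N)$, Eq.~(\ref{budget}) gives the upper bound.

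For the lower bound, keep only configurations with exactly $M_r$ base points in each $Q_r$ and with $\omega\sup|B_i|\le L$ for every $i$. The loops remain free to cross the sides. The condition on $B$ has probability $P_*\ge1-4e^{-L^2/\omega_0^2}\ge1-\Gamma^2$. Let $\nu_r$ be the law of a loop with $x$ uniform in $Q_r$ and $B$ so conditioned. Stirling's formula gives
\begin{equation}
Y(\lambda)\ge e^{N(1-\log n)-C\mathcal R}\int e^{-V-\|\Phi^\lambda\|^2/2}\prod_r\dd\nu_r^{\otimes M_r}.
\label{low}
\end{equation}

For a loop in group $r$, let $\xi(X)$ be the charge $t\mapsto\theta_\lambda(\cdot-X(t))$ minus its $\nu_r$-mean. Let $U_r$ be the sum of these over the group. If $\kappa_t$ is the conditioned law of $\omega B(t)$, then
\[
\Phi^\lambda=\sum_{r=0}^KU_r+\Delta,\qquad\Delta_t=\theta_\lambda*(\kappa_t*b-b).
\]
For $r\ge1$ put $\tilde\xi(X)_t=\theta_\lambda(\cdot-X(t))-L^{-2}1_{Q_r}$. This charge is supported in a set of diameter $O(L)$, and $g_\eta(0)=\log(1/\eta)+O(1)$. Hence $\|\tilde\xi\|^2$ and $\|\xi\|^2$ are at most $C\Gamma\log(L/\eta)\le\sigma$. For $r=0$, comparison with a charge $\theta_\lambda$ at the origin gives $\|\xi\|^2\le C\Gamma\log N$.

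For $r\ge1$, the covariance $A$ of $U_r$ is at most $M\nu_r(\tilde\xi\otimes\tilde\xi)$. The loops that are not interior contribute $O(L\ell)$ to the trace of this operator. A linear combination $h$ of the charges $\tilde\xi$ of interior loops is neutral and supported in $Q_r$. Keeping only $\int_{Q_r}|\nabla u|^2$ in (\ref{dual}) therefore gives
\[
\Gamma D(h_t)\le\frac1n\sum_k\frac1{k^2}\Big(\int h_te_k\Big)^2
\]
in the cosine basis of $Q_r$. In other words, on interior loops the Gram operator of $\tilde\xi$ is at most that of $\xi^{\mathrm N}$. A Gram operator has the same nonzero eigenvalues as the corresponding $\int\xi\otimes\xi$, and $M\nu_r\le P_*^{-1}n\,\dd X$. So (\ref{det}) and (\ref{box}) imply
\[
\log\det(1+A)\le P_*^{-1}\log\det(1+A^{\mathrm N})+CL\ell\le M\Gamma I+CL\ell .
\]
Part (b) of the lemma now gives
\begin{equation}
z=\nu_r^{\otimes M}\big(e^{-\|U_r\|^2/2}\big)\ge e^{-M\Gamma I/2-CL\ell}.
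\label{z}
\end{equation}

Let $P$ be the law under which the groups are independent, each group $r\ge1$ is weighted by $e^{-\|U_r\|^2/2}/z$, and group $0$ is unweighted. Write $\bar U_r=\E_PU_r$, so that $\bar U_0=0$. Independence gives
\[
\E_P\|\Phi^\lambda\|^2\le\sum_{r\ge0}\E_P\|U_r\|^2+\Big\|\Delta+\sum_r\bar U_r\Big\|^2 .
\]
By Jensen's inequality, the logarithm of the integral in (\ref{low}) is then at least
\begin{equation}
K\log z-\E_PV-\tfrac12\E_P\|U_0\|^2-\|\Delta\|^2-\Big\|\sum_{r\ge1}\bar U_r\Big\|^2 .
\label{jensen}
\end{equation}
Each of the four subtracted terms is at most $C\mathcal R$, as follows.

First, by the lemma, the one- and two-loop marginals of $P$ are at most $C$ times the unweighted ones. The $\zeta$ term in (\ref{V}) thus averages to at most $CnR\,\E\sup|\omega B|^3=O(\sqrt{N/\Gamma})$. The $v$ term averages to at most $C\Gamma Nn\int v=O(N\Gamma^2)$.

Second, $\E_P\|U_0\|^2\le CM_0\Gamma\log N=O(\sqrt N\log N)$.

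Third, $\kappa_t$ is radial with bounded variance, so $|\hat\kappa_t-1|\le C\min(1,k^2)$. Also $|\hat b|=2\pi nR|J_1(kR)|/k\le CnR^{1/2}k^{-3/2}$. Hence
\[
\|\Delta\|^2\le C\Gamma n^2R\int_0^\infty k^{-4}\min(1,k^4)\,\dd k=O(\sqrt{N/\Gamma}).
\]

Fourth, at each $t$ the charge $\bar U_r$ is neutral and supported in the square of side $4L$ concentric with $Q_r$. Let $Q_r'$ be the concentric square of side $6L$. Given a test function $u$, subtract its mean over $Q_r'$ and multiply by a cutoff that equals $1$ on the smaller square and vanishes outside $Q_r'$. This does not change $\int\bar U_ru$. Poincar\'e's inequality then gives
\[
\Big|\int\bar U_ru\Big|\le CD(\bar U_r)^{1/2}\,\|\nabla u\|_{L^2(Q_r')}.
\]
The $Q_r'$ have bounded overlap. By (\ref{dual}) and the lemma, $\|\sum_r\bar U_r\|^2\le C\sum_r\|\bar U_r\|^2\le CK$.

Equations (\ref{low})--(\ref{jensen}), with $KM\le N$ and (\ref{budget}), give the lower bound. This proves (\ref{main}).

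The free energy follows on removing the smearing. Averaging the Bessel formula $g(x)=\gamma-\log2+\int_0^\infty(J_0(k|x|)-1_{k<1})\,\dd k/k$ against $\theta*\theta$ gives $g_\eta(0)$. With $\Theta_k(s)=s-\sum_m\log(1+s\Pi_m(k))$, we find
\[
g_\eta(0)-I(0)-2\Psi(\omega)=\int_0^\infty k\,\big[\Theta_k(\hat\theta^2/k^2)-\Theta_k(1/k^2)\big]\,\dd k .
\]
Since $0\le\Theta_k'(s)\le\min(1,s)$ and $0\le1-\hat\theta^2\le\min(1,C\eta^2k^2)$, the right side is $O(\eta^2\ell)$. Equations (\ref{Y}) and (\ref{main}) now give (\ref{fe}).

The structure factor follows by varying $\lambda$. Jensen's inequality, (\ref{main}) and the bound on $|\mu|$ give
\[
\tfrac12\langle\|\Phi\|^2\rangle\le\log\langle e^{\|\Phi\|^2/2}\rangle\le\tfrac12N\Gamma I(0)+C\mathcal R\le CN\Gamma\ell .
\]
Let $\mathcal O=\int\dd t\iint f(x-y)\Phi_t(x)\Phi_t(y)$. Then $\|\Phi^\lambda\|^2=\|\Phi\|^2+2\lambda\Gamma\mathcal O+\lambda^2\|a*\Phi\|^2$ and $\|a*\Phi\|\le C\|\Phi\|$. Another use of Jensen's inequality gives
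\[
\log Y(\lambda)-\log Y(0)\ge-\lambda\Gamma\langle\mathcal O\rangle-C\lambda^2N\Gamma\ell .
\]
Insert (\ref{main}), use $|I''|\le C\int\hat a^2\dd k/k\le C$, and take $\lambda=\pm\Gamma^{1/4}\ell^{1/2}$. The two signs yield
\[
\langle\mathcal O\rangle/N=\tfrac12I'(0)+O(\Gamma^{1/4}\ell^{3/2}).
\]
Since $\hat a=k^2\hat f/2\pi$, differentiation gives $\frac12I'(0)=\int\hat fS\,\dd^2k/(2\pi)^2+O(\eta^2)$.

It remains to replace $\Phi$ by $\rho$ in $\mathcal O$. For a fixed, sufficiently wide radial bump $\phi\ge0$ we have $|f*\theta*\theta-f|\le C\eta^2\,\phi*\theta*\phi*\theta$. Also $|\rho_t|\le\rho_t+2b$. The replacement therefore changes $\mathcal O$ by at most
\[
C\eta^2\int_0^1\dd t\,\|\phi*\Phi_t+2\phi*\theta*b\|_{L^2}^2\le C\eta^2\big(\|\Phi\|^2/\Gamma+nN\big),
\]
whose average is $O(N\Gamma)$. This proves (\ref{sf}) and completes the proof of the theorem.

The solution shows where elasticity matters. The terms of (\ref{fe}) that precede $\Psi$ are the mean-field energy and the ideal gas entropy, and neither depends on $\omega$. Thus the first effect of elasticity in the bulk is a correlation effect. For point vortices $\Pi_m=\delta_{m0}$, which gives the Debye--H\"uckel values $\Psi(0)=\frac12(\gamma-\log2)-\frac14$ and $S=k^2/(1+k^2)$. In general,
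\[
\Psi(0)-\Psi(\omega)=\frac12\int_0^\infty k\Big[\sum_m\log\Big(1+\frac{\Pi_m}{k^2}\Big)-\log\Big(1+\frac1{k^2}\Big)\Big]\dd k .
\]
This is positive for $\omega>0$, because $\sum_m\Pi_m=1$. For small $\omega$, use $1-\Pi_0=\omega^2k^2/12+O(\omega^4k^4)$. The bracket equals $\omega^2/[12(1+k^2)]+O(\omega^4)$ when $k\le1/\omega$, and it is $O(k^{-4})$ beyond. Hence
\begin{equation}
\Psi(\omega)=\Psi(0)-\frac{\omega^2}{24}\log\frac1\omega+O(\omega^2),
\end{equation}
so the correlation term is not analytic at the point vortex limit. As $k\to0$, $\Pi_m/k^2\to(\omega/2\pi m)^2$ for $m\ne0$, and summing gives
\begin{equation}
S(k)\sim k^2\,\frac\omega2\coth\frac\omega2 ,
\end{equation}
in agreement with the sum rule for quantum plasmas \cite{M}.

The temperature proposed in Ref.~\cite{A} is
\[
T_c=(p+\bar\alpha)\exp\big[2\sqrt{p/\bar\alpha}\,\arctan\sqrt{\bar\alpha/p}-2\big],\qquad\bar\alpha=4\pi^2\alpha .
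\]
The free energy obtained there simplifies to $\frac\Lambda2\log(T_c/T)$, with $\Lambda$ the total circulation. It changes sign at $T_c$ but is analytic there. For the interacting gas, (\ref{Z}) is unchanged under $(\alpha,p)\to(s\alpha,sp)$ at every $N$ and $T$, whereas $T_c\to sT_c$. A singularity at $T_c$ for all $\alpha$ and $p$ would therefore be a singularity at every temperature. Any isolated transition temperature can depend only on $p/\alpha$.

In summary, the free energy and pair correlations of interacting filaments are given at weak coupling by (\ref{fe}) and (\ref{sf}), for any fixed elasticity and arbitrarily large $N$. The result is asymptotic in $\Gamma$. It does not exclude a singularity smaller than the error term, or a transition at strong coupling.

Future work could reduce the error in (\ref{fe}), which comes from the sides of the squares and which I expect is really of order $\Gamma^2$. It also remains to treat very long filaments, $\omega\to\infty$ at fixed $\Gamma$, and to decide whether the filament fluid freezes as it is cooled.

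\end{document}
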